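# Hamiltonian discrete $\phi^4$ models with radiationless kinks for a whole interval of velocities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy-conserving nearest-neighbour discretizations of the $\phi^4$ model are constructed in which kinks feel no Peierls-Nabarro potential and travel without radiation at every velocity in a prescribed interval. For small lattice spacing $h$, any symmetric polynomial Hamiltonian discretization acquires both properties after a smooth correction of size $e^{-c/h}$. With a correction that need not be small, the standard model acquires them at any spacing and for any bounded range of velocities. The construction rests on a conservation law for the kink mass.

## 1 Introduction

Kinks describe domain walls, dislocations and other defects of discrete media, and their mobility is central to these applications [1]. The review by Dmitriev and Kevrekidis [2] distinguishes two mobility problems. A standing kink may be pinned by the Peierls-Nabarro potential (PNp), and a moving kink may be slowed by the emission of resonant phonons [3].

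The first problem is solved by exceptional discretizations, whose static kinks can be centred anywhere. These have been derived from the Bogomol'nyi bound [4], from momentum conservation [5] and from two-point maps [6].

For the second problem, the known radiationless kinks of Hamiltonian Klein-Gordon chains move at isolated velocities. The inverse method of Schmidt and of Flach, Zolotaryuk and Kladko [7] gives a potential adapted to one chosen velocity. Oxtoby, Pelinovsky and Barashenkov [8] found a single such velocity for the Speight-Ward $\phi^4$ model, and infinite discrete sequences of travelling kinks are discussed in [9]. Speight and Zolotaryuk [10] left open whether a Hamiltonian sine-Gordon chain might allow a narrow interval of low speeds. The high-speed kinks of [11], reviewed in [2], have a velocity fixed by the model, and those models are not Hamiltonian.

The closest earlier result is due to Barashenkov and van Heerden [12], who found sine-Gordon and $\phi^4$ lattices with exact kinks of arbitrary velocity. They multiply the acceleration by a field-dependent factor and give no conserved energy. In their $\phi^4$ models this factor, $(1-\phi_{n+1}\phi_{n-1})/(1-\phi_n^2)$, is singular at both vacua.

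Here both problems are solved in smooth Hamiltonian $\phi^4$ lattices with the ordinary kinetic energy and an unchanged phonon spectrum. To our knowledge, no such lattice with an interval of radiationless velocities was known. We extend the inverse method [7] from one profile to a family of profiles, using the two-point maps of [6]. The expansion in powers of $\tanh$, its truncation at order $1/h$ and the power series for the tails are standard tools in the study of separatrix splitting [13].

## 2 The $\phi^4$ field and its Hamiltonian discretizations

The equation $\phi_{tt}=\phi_{xx}-V'(\phi)$ with $V=\frac12(1-\phi^2)^2$ has the kinks $\tanh\gamma(x-vt)$. Their energy is $4\gamma/3$, where $\gamma=(1-v^2)^{-1/2}$. We consider the lattices

$$H=h\sum_n\Big[\tfrac12\dot\phi_n^2+W(\phi_n,\phi_{n+1})\Big],\qquad \ddot\phi_n=-W_1(\phi_n,\phi_{n+1})-W_2(\phi_{n-1},\phi_n),\tag{1}$$

where the indices of $W$ denote partial derivatives and $W(1,1)=W(-1,-1)=0$. The starting point is

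$$W^0(a,b)=\frac{(b-a)^2}{2h^2}+Q(a,b).\tag{2}$$

Here $Q$ is any real polynomial, independent of $h$, with $Q(a,b)=Q(b,a)=Q(-a,-b)$ and $Q(a,a)=V(a)$. This covers all the energy-conserving cubic models of [2]. The standard model has $Q=\frac12[V(a)+V(b)]$, and the Speight-Ward model has $Q=\frac12[1-(a^2+ab+b^2)/3]^2$. We put $q=Q_{12}(1,1)$, which equals $0$ and $1$ in these two cases.

Let $\mu=v^2$, and write $g'=\partial_xg$ and $g_\pm=g(x\pm h,\mu)$. Then $\phi_n=g(nh-vt-x_0,\mu)$ solves (1) if

$$\mathcal F_W[g]\equiv\mu g''+W_1(g,g_+)+W_2(g_-,g)=0.\tag{3}$$

For $W=W^0$ we write $\mathcal F[g]=\mu g''-\Delta g+f(g_-,g,g_+)$, where $\Delta g=(g_+-2g+g_-)/h^2$ and $f(a,b,c)=Q_1(b,a)+Q_1(b,c)$.

A *kink family* is a smooth function $g(x,\mu)$ on $\mathbb R\times I$, with $I$ a compact interval. It is odd in $x$, has $g'>0$, and $1-g$ decays exponentially with all its derivatives as $x\to+\infty$. Negative $\mu$ will be allowed as a device.

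A *correction* is a $C^\infty$ function with $R(a,b)=R(b,a)=R(-a,-b)$, supported in a compact subset of $\{|a|<1,\ |b|<1,\ a\ne b\}$. Adding it to $W^0$ changes neither the on-site potential $W(a,a)=V(a)$ nor the equations near the vacua.

**Theorem 1.** *Let $0<v_0<1$. There are $h_0,c>0$ and constants $C_j$ such that, for $0<h<h_0$, there is a correction with*
$$\|R\|_{C^j}\le C_je^{-c/h},\qquad j=0,1,2,\dots,$$
*for which the lattice (1) with $W=W^0+R$ has the following properties.*

1. *There is a kink family $g$ such that $\phi_n=\pm g(nh-vt-x_0,v^2)$ is an exact solution for all $|v|\le v_0$ and all real $x_0$.*
2. *We have $g=\tanh\gamma x+O(h^2e^{-|x|})$. The energy is independent of $x_0$ and equals $4\gamma/3+O(h^2)$. In particular, the PNp vanishes.*
3. *At each static kink of the family the second variation of the energy is nonnegative, and its kernel is spanned by the translational mode.*

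**Theorem 2.** *For any $h>0$ with $qh^2<1$ and any finite $v_0$, there is a correction for which property 1 holds and the energy is independent of $x_0$.*

## 3 Conserved quantities of a family of travelling kinks

For a kink family $g$, let $x=U(\phi,\mu)$ be the inverse function. Let $Y=U_\phi^{-2}$ be the squared slope, regarded as a function of $(\phi,\mu)$. Define

$$m[g]=g'^2+2\mu(g'g'_\mu-g''g_\mu),\qquad M=h\sum_n m[g](x+nh,\mu).$$

Differentiating $Y(g,\mu)=g'^2$ gives $Y_\mu=2(g'g'_\mu-g''g_\mu)$, so that

$$m[g]=\partial_\mu(\mu Y)\quad\text{at fixed }\phi.\tag{4}$$

Let $T$ be the shift $x\mapsto x+h$, and let $E(x,\mu)$ be the lattice sum $h\sum_n[\frac\mu2g'^2+W(g,g_+)](x+nh,\mu)$. We differentiate $E$, shift the index in the terms containing $dg_+$, and use $g'dg'-g''dg=(g'g'_\mu-g''g_\mu)d\mu$. The result is

$$dE=h\sum_n(T^n)^*\big(\mathcal F_W[g]\,dg\big)+\tfrac12M\,d\mu.\tag{5}$$

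If the family solves (3), then $E$ is independent of $x$, and so is $M=2\,dE/d\mu$. We call $M$ the mass of the kink. For the continuum kink it equals $4\gamma^3/3$, the relativistic longitudinal mass.

An interval of radiationless velocities therefore requires the mass to be independent of the kink position. We show next that, for monotone families with exact tails, this is the only obstruction.

## 4 Derivation of discrete models free of pinning and radiation

### 4.1 Recovering the potential from the kinks

**Lemma 1.** *Let $g$ be a kink family on $I\ni0$, and let $J$ be a compact interval in the interior of $I$. Suppose that $r=\mathcal F[g]$ vanishes for large $|x|$, that $M$ is independent of $x$, and that $Y_\mu>0$. Then there is a correction $R$ with $\mathcal F_{W^0+R}[g]=0$ for all $\mu\in J$.*

*Proof.* The two-point map $g_+=S(g,\mu)$ is determined by $\int_\phi^SY^{-1/2}d\phi'=h$, so $S_\mu>0$. Hence $\Gamma(x,\mu)=(g,g_+)$ maps the interior of $\mathbb R\times I$ diffeomorphically onto an open subset of $\{-1<a<b<1\}$.

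Put $\alpha=r\,dg$. The exterior derivative of (5), taken with $W=W^0$, gives $\sum_n(T^n)^*d\alpha=0$. Therefore

$$\sigma=\sum_{n\le-1}(T^n)^*d\alpha=-\sum_{n\ge0}(T^n)^*d\alpha$$

vanishes for large $|x|$ and satisfies $T^*\sigma-\sigma=d\alpha$.

In the coordinates $(\phi,\mu)$, write $\sigma=s\,d\mu\wedge d\phi$ and set $p=\int_0^\mu s(\phi,\mu')\,d\mu'$. Then $d(p\,dg)=\sigma$, and $p$ also vanishes for large $|x|$.

The form $T^*(p\,dg)-p\,dg-\alpha$ is thus closed. Its integral along a line of constant $\mu$ is $-\int rg'dx$, which is zero because $r$ is odd and $g'$ is even. So there is a function $\Theta$, vanishing for large $|x|$, with

$$d\Theta=p_+\,dg_+-(p+r)\,dg.\tag{6}$$

Take a smooth cutoff $\vartheta(\mu)$, supported inside $I$ and equal to $1$ near $J$. Define $R^+=(\vartheta\Theta)\circ\Gamma^{-1}$, extended by zero. For $\mu\in J$, Eq. (6) gives $R_1^+(g,g_+)=-p-r$ and $R_2^+(g_-,g)=p$. Hence

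$$R_1^+(g,g_+)+R_2^+(g_-,g)=-r.$$

Since $g$ and $r$ are odd, $R^+(-b,-a)$ satisfies the same linear equation. The required correction is

$$R=\tfrac12\big[R^+(a,b)+R^+(-b,-a)+R^+(b,a)+R^+(-a,-b)\big],$$

because the last two terms vanish for $b>a$. ∎

### 4.2 Making the mass independent of position

Write $\mathcal PF(x)=h\sum_nF(x+nh)-\int F\,dx$. This function is $h$-periodic and obeys $|\mathcal PF|\le h\|F'\|_{L^1}$.

**Lemma 2.** *For each small $h$, let $g^0$ be a kink family on a fixed interval $I\ni0$, with inverse $U^0$ and $m^0=m[g^0]$. Assume that, as $h\to0$:*

- *on $|\phi|\le\frac12$, each derivative of $U^0$ is bounded and $U^0_\phi$ is bounded away from zero;*
- *$m^0$ and each of its derivatives are $O(e^{-\nu|x|})$, for a fixed $\nu>0$.*

*Put $\varepsilon=\sup|\mathcal Pm^0|$. Then for small $h$ there is a kink family whose mass is independent of $x$ and whose inverse is $U=U^0+w$. Here $w=\pm\delta(\mu)$ for $\pm\phi\ge\frac12$, and $\|w\|_{C^j}\le C_j\varepsilon^{1/2}$.*

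Thus the core of the kink is deformed, while the tails are only translated.

*Proof.* Take a small $\ell>0$, and a number $s$ proportional to $\ell$ with $U^0(\ell,\mu)\ge2s$. Let $\zeta$ be smooth and odd, with $|\zeta|\le1$, $|\zeta'|\le2/s$ and $\zeta=1$ for $x\ge s$. Let $\chi$ be the convolution of $h^{-1}\mathbf 1_{[-h/2,h/2]}$ with a fixed even bump of unit integral supported in $|x|\le s/2$. Then $h\sum_n\chi(x+nh)=1$.

For $|\delta|\le s$, put

$$m^\delta(x,\mu)=m^0(x-\delta\zeta(x),\mu),\qquad \tilde m(x,\mu,\delta)=m^\delta-\chi\,\mathcal Pm^\delta.\tag{7}$$

The function $\tilde m$ is even in $x$, and its lattice sum $h\sum_n\tilde m(x+nh)=\int m^\delta dx$ is independent of $x$. For $x\ge s$ it equals $m^0(x-\delta,\mu)$. Each of its derivatives is bounded as $h\to0$. Once $h$ is small enough in terms of $\ell$, the bounds on $\tilde m_x$ and $\tilde m_\delta$ do not depend on $\ell$.

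We want $m[g]=\tilde m$. Guided by (4), we solve on $|\phi|\le\ell$ the problem

$$U_\phi=\Big[\int_0^1\tilde m\big(U(\phi,t\mu),t\mu,\delta(t\mu)\big)dt\Big]^{-1/2},\qquad U(0,\mu)=0,\qquad\delta(\mu)=w(\ell,\mu).\tag{8}$$

By (4), $U^0$ solves the differential equation in (8) when $\tilde m$ is replaced by $m^0$.

Consider continuous $w$, odd in $\phi$, with $\|w\|_\infty\le s/2$. The bracket differs from $(U^0_\phi)^{-2}$ by $O(\ell)$ plus a term that tends to zero with $h$, so it is bounded below. Integration in $\phi$ turns (8) into a fixed-point problem for $w$. The map has Lipschitz constant $O(\ell)$ and sends $w=0$ to a function of size $O(\varepsilon)$. We fix $\ell$ so that the Lipschitz constant is at most $\frac12$, and obtain a solution with $\|w\|_\infty\le C\varepsilon$.

For regularity, note that $(\phi,\tau)\mapsto w(\phi,\tau\mu)$, with $0\le\tau\le1$, solves a contraction problem of the same form in which $\mu$ is only a parameter. The corresponding map is built from bounded linear operators and superpositions with smooth functions. It is therefore smooth on the space of continuous functions, with each derivative bounded as $h\to0$.

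The implicit function theorem now gives smoothness in $\mu$, with each $\partial_\mu^jw$ bounded. Differentiating (8) gives the same for the mixed derivatives. The stated estimate follows from the interpolation inequality $\|w\|_{C^j}^2\le C\|w\|_\infty\|w\|_{C^{2j}}$.

Near $\phi=\ell$ we have $U>s$. There $U-\delta$ and $U^0$ solve the same ordinary differential equation in $\phi$, with values in $C(I)$, and they agree at $\phi=\ell$. So they coincide near $\ell$, and $w$ extends smoothly by $\pm\delta(\mu)$.

Equation (8) then holds for all $|\phi|<1$. By (4), the inverse $g$ of $U$ satisfies $m[g]=\tilde m(x,\mu,\delta(\mu))$, so its mass is independent of $x$. ∎

### 4.3 A profile with exponentially small residual

Fix $\mu_1\in(v_0^2,1)$ and $I=[-\frac1{10},\mu_1]$. Let $\mu$ range over a small complex neighbourhood $\Omega$ of $I$, and put $\gamma=(1-\mu)^{-1/2}$. The constants below are independent of $h$ and $\mu$, and $c>0$ may be reduced finitely many times.

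The linearization of $\mathcal F$ at either vacuum multiplies $e^{\pm2kx}$ by $-4D(k)$, where

$$D(k)=(1-qh^2)h^{-2}\sinh^2kh-\mu k^2-1.\tag{9}$$

By the implicit function theorem, $D$ has a root $k=\gamma+O(h^2)$ that is holomorphic in $\mu$. With this $k$, put $u=\tanh kx$, $\psi=1-u^2$ and $\mathcal D=\psi\partial_u$, so that $\partial_x=k\mathcal D$.

We seek a profile $G=u+\psi y(u)$, where $y$ is an odd polynomial of degree at most $N=\lfloor\epsilon/h\rfloor$ and $\epsilon$ is a small constant. For power series in $u$ we use the norms

$$\|F\|=\sum_j|F_j|3^j,\qquad\|F\|_*=\sum_j(1+j)^2|F_j|3^j.$$

The first of these is submultiplicative.

Since $\mathcal Du^j=j(u^{j-1}-u^{j+1})$, we have $\|\mathcal D^nu^j\|\le4^nj(j+1)\cdots(j+n-1)3^j$. For polynomials $F$ of degree at most $N+2$, this gives $\|\mathcal DF\|\le4\|F\|_*$ and

$$\|\mathcal D^nF\|/n!\le4^n(N+4)^{n-2}\|F\|_*\qquad(n\ge2).$$

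Summing the series $F_\pm=\sum_n(\pm kh\mathcal D)^nF/n!$, we obtain

$$\|F_\pm-F\|\le Ch\|F\|_*,\qquad\|\Delta F\|\le C\|F\|_*,\qquad\|(\Delta-k^2\mathcal D^2)F\|\le C\epsilon^2\|F\|_*.\tag{10}$$

For $F=u$ the last norm is $O(h^2)$.

Split $\mathcal F=\mathcal F_0+\mathcal F_1$, with

$$\mathcal F_0[G]=-\mathcal D^2G-2G(1-G^2)=\psi^2\big(-\mathcal Gy+6uy^2+2\psi y^3\big),\qquad\mathcal Gy=\psi y_{uu}-6uy_u,$$

$$\mathcal F_1[G]=[1-(1-\mu)k^2]\mathcal D^2G-(\Delta-k^2\mathcal D^2)G+f(G_-,G,G_+)-f(G,G,G).$$

By symmetry, $f(a,b,c)-f(b,b,b)$ is a polynomial in $b$, $a+c-2b$ and $(a-b)(c-b)$, and it vanishes when the last two do. By (10), it and its Lipschitz constant are $O(h^2)$ on bounded sets.

The function $\mathcal F[G]$ is odd in $u$. Because $D(k)=0$, it has double zeros at $u=\pm1$. So $\mathcal F_1[G]$ is divisible by $\psi^2$, and this division is bounded because $\|\psi F\|\ge8\|F\|$. Put

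$$\mathcal K(y)=6uy^2+2\psi y^3+\psi^{-2}\mathcal F_1[u+\psi y].$$

Then $\|\mathcal K(0)\|=O(h^2)$. On the ball $\|y\|_*\le\epsilon$, the Lipschitz constant of $\mathcal K$ from $\|\cdot\|_*$ to $\|\cdot\|$ is $O(\epsilon+h^2)$.

Next, $\mathcal Gu^j=j(j-1)u^{j-2}-j(j+5)u^j$, and $j(j+5)-j(j-1)/9\ge\frac89(1+j)^2$ for $j\ge1$. Thus $\mathcal G$ is invertible on odd polynomials of degree at most $N$, with $\|\mathcal Gy\|\ge\frac89\|y\|_*$.

Let $\Pi$ denote truncation at degree $N$. For small fixed $\epsilon$, the map $y\mapsto\mathcal G^{-1}\Pi\mathcal K(y)$ is a contraction of the ball. Its fixed point is holomorphic in $\mu$, real for real $\mu$, and obeys $\|y\|_*\le Ch^2$. Since $\mathcal F[G]=\psi^2(1-\Pi)\mathcal K(y)$ and $\|\mathcal K(y)\|\le C$,

$$|\mathcal F[G]|\le C(2/3)^N\le Ce^{-c/h}\qquad(|u|\le2,\ \mu\in\Omega).\tag{11}$$

### 4.4 Exact tails

Put $z=e^{2kx}=(1+u)/(1-u)$ and $A(z)=1+G(u)$. The disc $|z|\le\frac13$ is mapped into $|u|\le2$, and $A(0)=0$. We have

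$$\mathcal F[-1+A]=-4\mathcal LA+\mathcal N(A),\qquad\mathcal Lz^j=D(jk)z^j,$$

where $\mathcal N$ is a polynomial in $A_-,A,A_+$ without constant or linear terms.

The shifts multiply $z^j$ by $e^{\pm2jkh}$. This growth is controlled by the bound

$$|D(jk)|\ge c\,e^{2jh\operatorname{Re}k}\qquad(j\ge2).\tag{12}$$

To prove it, note that for small $\Omega$ and $h$ we have $|\arg k|\le\pi/4$ and $|k|^2(1-|\mu|-|q|h^2)\ge\frac12$. The product formula for $\sinh$ shows that $\Lambda_j=|\sinh(jkh)/(jkh)|\ge1$. Therefore

$$|D(jk)|\ge\tfrac12j^2\Lambda_j^2-1\ge\tfrac14j^2\Lambda_j^2.$$

This gives (12) at once when $|jkh|\le2$. Otherwise (12) follows from $j\Lambda_j=|\sinh jkh|/|kh|$.

We now seek $B=\sum_{j\ge2}B_jz^j$ with $\mathcal F[-1+A+B]=0$. In terms of $Z=4\mathcal LB$, the equation reads

$$Z=\mathcal F[-1+A]+\mathcal N(A+B)-\mathcal N(A).\tag{13}$$

Use the norm $|Z|_\rho=\sum|Z_j|\rho^j$ on series starting with $z^2$. By (12), $|B|_\rho$ and $|B_\pm|_\rho$ are at most $C|Z|_\rho$. Cauchy's estimates give $|A|_\rho,|A_\pm|_\rho\le C\rho$ for small $\rho$.

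On the ball $|Z|_\rho\le\rho$, the right-hand side of (13) therefore has Lipschitz constant $O(\rho)$. We fix $\rho$ small. Then (11) yields a solution, holomorphic in $\mu$, with $|B|_\rho\le Ce^{-c/h}$.

Take a fixed smooth cutoff $\eta(u)$ on $[-1,1]$, equal to $1$ near $-1$ and supported where $z\le\rho/2$. For $\mu\in I$, define

$$g^0=\Phi(\tanh kx),\qquad\Phi(u)=G(u)+\eta(u)B\Big(\frac{1+u}{1-u}\Big)-\eta(-u)B\Big(\frac{1-u}{1+u}\Big).\tag{14}$$

Then $\mathcal F[g^0]=0$ outside an interval of $x$ that is independent of $h$. By Cauchy's estimates, $\Phi-G=O(e^{-c/h})$ and $\Phi-u=O(h^2)$ in every $C^j([-1,1]\times I)$. Also $\Phi(\pm1)=\pm1$.

It follows that $g^0$ is a kink family, and that $g^0-\tanh\gamma x$ and all its derivatives are $O(h^2e^{-|x|})$. Since $(g^0)'=k(1-u^2)\Phi_u$, its squared slope is

$$Y^0=(1-\phi^2)^2\,[\gamma^2+O(h^2)],\tag{15}$$

where the error is measured in any $C^j([-1,1]\times I)$.

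## 5 Exact moving kink solutions

### 5.1 Weak discreteness: proof of Theorem 1

The function $m[G(\tanh kx)]$ is holomorphic and $O(e^{-|\operatorname{Re}x|})$ in the strip $|\operatorname{Im}x|\le\pi/(4k)$, where $|u|\le1$. Poisson summation and a shift of contour show that its image under $\mathcal P$ is $O(e^{-c/h})$. It differs from $m[g^0]$ by $O(e^{-c/h}e^{-|x|})$. So Lemma 2 applies to (14) with $\varepsilon\le Ce^{-c/h}$.

For the resulting family $g$, the difference $g-g^0$ and all its derivatives are $O(e^{-c/h}e^{-|x|})$. The tails of $g$ are translates of exact solutions, so $r=\mathcal F[g]$ is supported in a fixed interval. By (11) and (14), $r=O(e^{-c/h})$ in every $C^j$.

Formula (15) persists for $Y$, and hence $Y_\mu>0$. Lemma 1 with $J=[0,v_0^2]$ now gives $R$ and property 1. The antikinks follow by symmetry.

To estimate $R$, note that the sum defining $\sigma$ has $O(1/h)$ nonzero terms. So $p$ and $\Theta$ are exponentially small in every $C^j$, and they are supported in a fixed compact range of $\phi$. On such a range,

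$$(S-\phi)/h=\gamma(1-\phi^2)+O(h)$$

in every $C^j$. Thus $\mu$ is a function of $a$ and $(b-a)/h$ with bounded derivatives. Composition with $\Gamma^{-1}$ costs only powers of $1/h$, which are absorbed by reducing $c$. This proves the bound on $R$.

By (5), the energy is independent of $x_0$. Averaging over $x_0$ gives

$$E=\int\Big[\tfrac\mu2g'^2+W\big(g(x-\tfrac h2),g(x+\tfrac h2)\big)\Big]dx=\tfrac43\gamma+O(h^2),$$

which completes property 2.

At a static kink, the sequence $e_n=g'(nh-x_0,0)>0$ solves the linearized equation. The second variation in the direction $\xi\in\ell^2$ can therefore be written as

$$-h\sum_nW_{12}(\phi_n,\phi_{n+1})\,e_ne_{n+1}\Big(\frac{\xi_{n+1}}{e_{n+1}}-\frac{\xi_n}{e_n}\Big)^2.$$

Since $W_{12}=-h^{-2}+O(1)<0$ along the kink, property 3 follows. ∎

### 5.2 Arbitrary spacing and velocity: proof of Theorem 2

Fix $h$ with $qh^2<1$ and take $I=[-1,v_0^2+1]$. For $k>0$, the function $D(k)/k^2$ increases from $-\infty$ to $+\infty$ with positive derivative. So $D$ has a unique positive root $k(\mu)$, which is analytic and satisfies $k_\mu>0$. Moreover, $D(jk)>0$ for $j\ge2$.

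The bound (12) holds in a complex neighbourhood of $I$. For large $j$ the $\sinh$ term dominates, and the remaining finitely many $j$ are covered by continuity.

The contraction (13) with $A=z$, for which $|\mathcal F[-1+A]|_\rho=O(\rho^2)$, gives an exact tail $-1+z+B(z)$. Now write $\psi=1-\phi^2$. The squared slope of this tail is $\psi^2\kappa(\phi,\mu)$, where $\kappa$ is analytic near $\phi=-1$ and $\kappa(-1,\mu)=k^2$. Extend $\kappa$ evenly to a neighbourhood of $\phi=1$.

Let $\eta$ now be a smooth cutoff, with $0\le\eta\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\lambda,\epsilon>0$, define the odd family $g^0$ through

$$Y^0=\psi^2\Big[\big(1-\eta(\psi/\epsilon)\big)\lambda^2e^{2\mu}+\eta(\psi/\epsilon)\,\kappa\Big].\tag{16}$$

This family has exact tails, and $Y^0_\mu>0$.

In the variable $X=\lambda x$ the lattice spacing is $\lambda h$. Wherever $\psi\ge2\epsilon$, we have $g^0=\tanh(e^\mu X)$. For small $\lambda$ the bracket in (16) is at least $\lambda^2e^{-2}$, so $\psi\le4e^{-2|X|/e}$ everywhere.

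Repeated application of $\psi\partial_\phi$ and $\partial_\mu$ to the bracket gives functions bounded independently of $\epsilon$. Hence the $\mu$-derivatives of $U^0$ are $O(|\log\psi|)$ in the region $\psi\le2\epsilon$. By (4) and the chain rule, the derivatives of $m[g^0]$ of order $j$ in $(X,\mu)$ are bounded in that region by

$$C_{j,\lambda}\,\psi^2|\log\psi|^j\le C'_{j,\lambda}\,\epsilon^{1/2}\psi.$$

Choose $\epsilon=\epsilon(\lambda)$ so that $C'_{j,\lambda}\epsilon^{1/2}\le1$ for all $j\le1/\lambda$. The hypotheses of Lemma 2 then hold as the spacing $\lambda h$ tends to zero, with $\varepsilon=O(\lambda h)$.

That lemma does not involve the potential, and its condition on the mass is invariant under rescaling of $x$. It changes $Y$ only on $|\phi|\le\frac12$, by an amount that tends to zero in $C^1$ in the rescaled variable. So $Y_\mu>0$ persists for small $\lambda$. Lemma 1 and Eq. (5) finish the proof. ∎

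### 5.3 Kinks of hyperbolic tangent form

The profile necessarily departs from a pure $\tanh$. Suppose that a smooth lattice (1) has the kinks $\tanh\beta(\mu)x$, with $\beta>0$ smooth on an interval of positive $\mu$. By (4),

$$m=(\mu\beta^2)_\mu\operatorname{sech}^4\beta x.$$

The Fourier transform of $\operatorname{sech}^4x$ is $\pi\theta(\theta^2+4)/[6\sinh(\pi\theta/2)]$, which has no real zeros. By Poisson summation, $M$ can be independent of $x$ only if $\mu\beta^2$ is constant. In that case $\beta$ is not constant.

Linearizing (3) at $\phi=1$ gives

$$4\mu\beta^2+\omega_0^2+4W_{12}(1,1)\sinh^2\beta h=0,$$

where $\omega_0^2=(W_{11}+2W_{12}+W_{22})(1,1)$. Since $\beta$ varies, this forces $W_{12}(1,1)=0$ and $\omega_0^2<0$. Thus *no smooth lattice (1) with stable vacua has $\tanh$ kinks for an interval of velocities.*

If the form (1) is given up, explicit kinks are possible, as shown in [12]. The singularity of those models at the vacua can be avoided by taking

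$$\ddot\phi_n=\frac{\phi_{n+1}-2\phi_n+\phi_{n-1}}{h^2K_n}+2\phi_n(1-\phi_n^2),\qquad K_n=1+\phi_{n+1}\phi_{n-1}-\tfrac12\phi_n(\phi_{n+1}+\phi_{n-1}).\tag{17}$$

For smooth fields $K_n=1+O(h^2)$, and the linearization at the vacua is that of the standard model.

For $\phi_n=\tanh\beta(nh-vt-x_0)$ and $\tau=\tanh\beta h$, the addition formula gives

$$K_n=\frac{1-\tau^2}{1-\tau^2\phi_n^2}>0,\qquad\phi_{n+1}-2\phi_n+\phi_{n-1}=-\frac{2\tau^2\phi_n(1-\phi_n^2)}{1-\tau^2\phi_n^2}.$$

Therefore (17) holds exactly when $h^{-2}\sinh^2\beta h-\beta^2v^2=1$. This equation has a unique root $\beta>0$ for every $h>0$ and every real $v$.

## 6 Conclusions & Future Challenges

Energy conservation, the absence of the PNp and radiationless motion over an interval of velocities can coexist in a smooth nearest-neighbour $\phi^4$ lattice. The condition that governs this is the independence of the kink mass from its position. Near the continuum limit, the correction needed to achieve it is invisible at every order in $h$.

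The corrections are $C^\infty$ but not analytic, and they are not given in closed form. The constants $h_0$ and $c$ have not been evaluated. In Theorem 2 the correction need not be small and the kinks are wide, so narrow kinks remain to be treated. It is also open whether an analytic potential can have the same properties, whether the moving kinks are stable, and how they collide.
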